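# Large Free Pro-$p$ Extensions of Number Fields

Claude

*Autonomous unpublished manuscript*

Let $p$ be a prime number and let $k$ be a number field with $r_2$ complex places. We call a Galois extension $L|k$ *free of rank $d$* if $F=G(L|k)$ is a free pro-$p$-group of rank $d$. Such an extension is unramified outside the set $S$ of primes above $p$ [14]. So $F$ is a quotient of $G_S$, the Galois group of the maximal $p$-extension of $k$ unramified outside $S$. Following Yamagishi, we write $\rho(k)$ for the largest rank that occurs. Leopoldt's conjecture gives $\rho(k)\le r_2+1$. Equality holds if $k$ is *$p$-rational*, i.e. if $G_S$ itself is free.

For $\mathfrak p\in S$ put $n_{\mathfrak p}=[k_{\mathfrak p}:\mathbb Q_p]$ and let $F_{\mathfrak p}\subseteq F$ be a decomposition group. If $\mu_p\subseteq k_{\mathfrak p}$, then $F_{\mathfrak p}$ is a free quotient of a Demuškin group, and its rank is at most $n_{\mathfrak p}/2+1$. Wingberg [12] constructed such local quotients with prescribed operators and asked when $G_S$ has large free quotients for a CM-field $k$. He suggested that they should be put together from the local ones when no prime of $S$ splits in $k|k^+$. The numbers fit, since $\sum n_{\mathfrak p}/2=r_2$.

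Yamagishi [14] computed $\rho(k)$ when $\mu_p\subseteq k$ and some prime of $S$ does not decompose at all in the extension belonging to $G_S$. Lannuzel and Nguyen Quang Do [5] and McCallum [7] showed that, for fields containing $\mu_{2p}$, Greenberg's generalized conjecture allows $\rho(k)=r_2+1$ only for $p$-rational $k$; see also [13]. That conjecture is known in special cases only, cf. [10]. For particular cyclotomic fields one can argue with cup-products instead [8].

We show, without any conjecture, that a large free quotient always comes from a *single* local group (theorem 3.3):

> *Let $k$ be totally imaginary and let $\mu_p\subseteq k_{\mathfrak p}$ for all $\mathfrak p\in S$. If $L|k$ is free of rank*
> $$d>1+\big(\sqrt2-\tfrac12\big)\,r_2 ,$$
> *then $F=F_{\mathfrak p}$ for some $\mathfrak p\in S$, and so $d\le n_{\mathfrak p}/2+1$.*

Here $\sqrt2-\frac12=0.914\ldots$. In particular $\rho(k)\le r_2$ as soon as there are two primes above $p$, so several local quotients never combine to one of rank $r_2+1$. For CM-fields containing $\mu_p$, $p$ odd, we obtain the conclusion of [5] and [7] whenever $p\nmid h(k^+)$, or whenever Greenberg's classical conjecture holds for $k^+$ (corollary 4.2). One case of their statement is not settled here; it is described at the end of §4.

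The method gives a sharp result under the weak $p$-adic Schanuel conjecture, cf. [1]:

**(AI)** *$p$-adic logarithms of algebraic numbers which are linearly independent over $\mathbb Q$ are algebraically independent.*

According to [15], a proof of (AI) has recently been announced by OpenAI. We have not examined it, and we mark every statement that uses (AI). Under this hypothesis we prove, for an arbitrary number field (theorem 3.5):

> *If $L|k$ is free of rank $d\ge2$ and does not descend to a proper subfield of $k$, then*
> $$d\le r_2+1-\sum_{(F:F_{\mathfrak p})=\infty}\big(n_{\mathfrak p}-\max(\operatorname{rank}F_{\mathfrak p}-1,\,0)\big).$$

It follows that $\sqrt2-\frac12$ may be replaced by $\frac12$, which is best possible. For $p=2$ it follows that $\rho(k)\le 1+\max n_{\mathfrak p}/2$ for every number field, however large its degree.

The idea is the following. Suppose all primes of $S$ are infinitely decomposed in $L$. Then the completions of a large subfield $K$ of $L$ are small compared with $K$. In each completion the Demuškin relation confines the characters of $G(L|K)$ to a subspace of about half the dimension. This forces the $p$-adic logarithms of the global units into a special position, which transcendence theory excludes.

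The model for this argument is Kuz'min's theorem on decomposition groups of infinite index in $G_S$ ([9], chap. X), which rests on class field theory. Transcendence methods were applied to units in a subset of the $p$-adic completions by Emsalem [3], Jaulent [4] and Maire [6]. Rank estimates for matrices of $p$-adic logarithms are used in [15] for a pro-$p$ Neukirch–Uchida theorem.

# 1 Characters

All number fields lie in $\bar{\mathbb Q}$, and $G_K$ denotes the absolute Galois group of $K$. Let $L|k$ be free of rank $d$, with projection $\pi:G_k\to F$. Since $F$ is torsion-free, the infinite places split completely in $L$, and each $F_{\mathfrak p}$ is trivial or infinite.

Closed subgroups of free pro-$p$-groups are free. Let $\Phi$ be free of finite rank $e\ge1$ and let $\Phi'$ be an open subgroup. Then $\operatorname{rank}\Phi'-1=(\Phi:\Phi')(e-1)$. If $\Phi'$ is normal with quotient $Q$, the exact sequence $0\to\Phi'^{ab}\to\mathbb Z_p[Q]^e\to\mathbb Z_p[Q]\to\mathbb Z_p\to0$ ([9], chap. V, §6) gives
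$$\Phi'^{ab}\otimes\mathbb Q_p\cong\mathbb Q_p[Q]^{\,e-1}\oplus\mathbb Q_p. \tag{1}$$
For $d\ge 2$ it follows that $F/U$ acts faithfully on $U^{ab}$ for every open normal subgroup $U$. Hence every open subgroup of $F$ has trivial centralizer.

We put
$$e_{\mathfrak p}=\max(\operatorname{rank}F_{\mathfrak p}-1,\,0),\qquad T=\{\mathfrak p\in S:\ F_{\mathfrak p}\text{ is open in }F\}.$$
The primes in $T$ are called finitely decomposed.

**Lemma 1.1** *We have $e_{\mathfrak p}\le n_{\mathfrak p}$, and $e_{\mathfrak p}\le n_{\mathfrak p}/2$ if $\mu_p\subseteq k_{\mathfrak p}$. For $\mathfrak p\in T$ we have $e_{\mathfrak p}=(F:F_{\mathfrak p})(d-1)$.*

**Proof:** If $\mu_p\not\subseteq k_{\mathfrak p}$, the group $G(k_{\mathfrak p}(p)|k_{\mathfrak p})$ is free of rank $n_{\mathfrak p}+1$. Otherwise it is a Demuškin group of rank $n_{\mathfrak p}+2$. In that case $H^1(F_{\mathfrak p},\mathbb Z/p\mathbb Z)$ is totally isotropic for its non-degenerate cup-product, because $H^2(F_{\mathfrak p},\mathbb Z/p\mathbb Z)=0$; cf. [12] prop. 2.1. The last assertion is the index formula. □

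**Definition 1.2** *The extension $L|k$ **descends** to a subfield $k_0\subseteq k$ if $\pi$ extends to a continuous homomorphism $G_{k_0}\to F$. It is **primitive** if it does not descend to a proper subfield.*

Taking $k_0$ minimal, we can always write $L=L_0k$, where $L_0|k_0$ is primitive with the same group $F$. A prime of $k$ is finitely decomposed in $L$ if and only if the prime below it is finitely decomposed in $L_0$.

Let $\mathcal N$ be the largest normal subgroup of $G_{\mathbb Q}$ contained in $G_k$, and put
$$Z=\{g\in G_{\mathbb Q}:\ \pi(g^{-1}yg)=\pi(y)\text{ for all }y\in\mathcal N\}.$$

**Lemma 1.3** *If $L|k$ is primitive and $d\ge2$, then $Z\subseteq G_k$.*

**Proof:** The set $Z$ is a closed subgroup, and it is normalized by $G_k$. An element $g\in G_k$ lies in $Z$ if and only if $\pi(g)$ centralizes the open subgroup $\pi(\mathcal N)$. Thus $Z\cap G_k=\ker\pi$, and $\pi$ extends to $ZG_k\to ZG_k/Z\cong F$. By primitivity $ZG_k=G_k$. □

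We call a character $\chi:G_K\to\mu_{p^\infty}$ of finite order **admissible** if it is non-trivial, it is trivial on the complex conjugations in $G_K$, and $\operatorname{Ind}_{G_K}^{G_{\mathbb Q}}\chi$ is irreducible over $\bar{\mathbb Q}$.

**Proposition 1.4** *Let $L|k$ be primitive of rank $d\ge2$. Let $U$ be a sufficiently small open normal subgroup of $F$, with fixed field $K$. Then $G_K$ has an admissible character which factors through $U$.*

**Proof:** The closed sets
$$Z_U=\{g\in G_{\mathbb Q}:\ \pi(g^{-1}yg)\equiv\pi(y)\bmod U\text{ for all }y\in\mathcal N\}$$
decrease with $U$, and their intersection is $Z$. By lemma 1.3 and compactness, $Z_U\subseteq G_k$ for all small $U$. Fix such a $U\ne F$.

Let $\mathcal N_K$ be the largest normal subgroup of $G_{\mathbb Q}$ contained in $G_K$, and let $\psi:\mathcal N_K\to U^{ab}$ be induced by $\pi$. Its image is open. Put $\psi^g(x)=\psi(g^{-1}xg)$ for $g\in G_{\mathbb Q}$. This depends only on $g$ modulo $\mathcal N_K$.

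*Claim*: If $\psi^g=\psi$, then $g\in G_K$.

Let $y\in\mathcal N$ and $x\in\mathcal N_K$, and put $y'=g^{-1}yg$ and $z=gxg^{-1}$. Then $\psi(z)=\psi(x)$, and
$$\psi(x)^{\pi(y')}=\psi(y'^{-1}xy')=\psi^g(y^{-1}zy)=\psi(z)^{\pi(y)}=\psi(x)^{\pi(y)}.$$
The group $U^{ab}$ is torsion-free and $F/U$ acts faithfully on it, so $\pi(y')\equiv\pi(y)\bmod U$. Thus $g\in Z_U\subseteq G_k$. Now $\psi^g=\psi$ says that $\pi(g)$ acts trivially on $U^{ab}$. Hence $\pi(g)\in U$, which proves the claim.

For each of the finitely many cosets $g\mathcal N_K$ outside $G_K$, choose $x_g\in\mathcal N_K$ with $a_g=\psi^g(x_g)\psi(x_g)^{-1}\ne1$. There is a homomorphism $U^{ab}\to\mathbb Z_p$ which kills none of the $a_g$. Reducing it modulo a high power of $p$, we get a character $\chi$ of finite order with $\chi(a_g)\ne1$ for all these $g$.

So $\chi$ and its conjugate by $g$ differ on $\mathcal N_K$ for every $g\notin G_K$. By Mackey's criterion the induced representation is irreducible. Finally, $\chi$ kills complex conjugations because $F$ is torsion-free. □

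# 2 Units

In this section $K$ is a number field of degree $N$ with $r$ infinite places, and $\chi$ is an admissible character of $G_K$. Let $M$ be the fixed field of $\ker\chi$ and let $\Delta=G(M|K)$. We fix embeddings of $\bar{\mathbb Q}$ into $\mathbb C$ and $\mathbb C_p$, and write $c\in G_{\mathbb Q}$ for the resulting complex conjugation.

Let $\Omega$ be the set of embeddings $M\to\bar{\mathbb Q}$, and put
$$X=\mathbb Q[\Omega],\qquad E=\mathcal O_M^\times\otimes\mathbb Q,\qquad \mathcal U=\mathcal O_{\bar{\mathbb Q}}^\times\otimes\mathbb Q,$$
all written additively. On $X$ we have commuting actions of $G_{\mathbb Q}$ and $\Delta$, by composition on the left and on the right. The pairing
$$\langle\ ,\ \rangle:X\times E\longrightarrow\mathcal U,\qquad\langle x,u\rangle=\sum_{\sigma\in\Omega}x_\sigma\,\sigma(u),$$
satisfies $\langle gx,u\rangle=g\langle x,u\rangle$ for $g\in G_{\mathbb Q}$ and $\langle x\delta,u\rangle=\langle x,\delta u\rangle$ for $\delta\in\Delta$. The map $\log_p:\mathcal U\to\mathbb C_p$ is injective.

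Let $X^\chi$ and $E^\chi$ be the $\chi$-eigenspaces of $\Delta$ in $X\otimes\bar{\mathbb Q}$ and $E\otimes\bar{\mathbb Q}$. Then $X^\chi\cong\operatorname{Ind}_{G_K}^{G_{\mathbb Q}}\chi$ is irreducible of dimension $N$.

The space $X^c$ of $c$-invariants has a basis indexed by the infinite places of $M$. These split completely over $K$, so $X^c$ is a free $\mathbb Q[\Delta]$-module of rank $r$. By Dirichlet's unit theorem, $\log|\langle\ ,\ \rangle|$ induces a perfect real pairing between $X^c/\mathbb Q\sum\sigma$ and $E$. In particular
$$\dim(X^\chi)^c=\dim E^\chi=r. \tag{2}$$

We identify $x\in X\otimes\mathbb C_p$ with the homomorphism $u\mapsto\sum x_\sigma\log_p\sigma(u)$ on the product of the local unit groups of $M$ above $p$. By class field theory, restriction to the inertia groups identifies the space $\operatorname{Hom}(G_M,\mathbb C_p)$ of continuous homomorphisms with the space of those $x$ which vanish on the global units. Passing to $\chi$-eigenspaces, we obtain
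$$H:=\operatorname{Hom}(G_M,\mathbb C_p)^\chi\ \subseteq\ V:=X^\chi\otimes_{\bar{\mathbb Q}}\mathbb C_p=\bigoplus_{\mathfrak P}V_{\mathfrak P}.$$
Here $\mathfrak P$ runs through the primes of $K$ above $p$, and $V_{\mathfrak P}$ consists of the elements supported on the embeddings which induce $\mathfrak P$. The dimension of $V_{\mathfrak P}$ is $n_{\mathfrak P}=[K_{\mathfrak P}:\mathbb Q_p]$. The $\mathfrak P$-component of an element of $H$ is its restriction to the inertia groups above $\mathfrak P$.

We use the following result from [11]. It is the $p$-adic form of [2] thm. 1.6, which is also proved in [2].

**Theorem 2.1 (Waldschmidt, Masser)** *Let $X_1,X_2$ be $\mathbb Q$-vector spaces of finite dimensions $a_1,a_2\ge1$, and let $\beta:X_1\times X_2\to\log_p\mathcal U$ be bilinear. Assume that*
$$\frac{\dim X_1'}{a_1}+\frac{\dim X_2'}{a_2}\le1$$
*for all subspaces $X_i'\subseteq X_i$ with $\beta(X_1',X_2')=0$. Then the matrix of $\beta$ has rank at least $a_1a_2/(a_1+a_2)$ over $\mathbb C_p$.*

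**Proposition 2.2** *Let $\Sigma$ be a set of primes of $K$ above $p$. Put $s=\sum_{\mathfrak P\in\Sigma}n_{\mathfrak P}$ and $V_\Sigma=\bigoplus_{\mathfrak P\in\Sigma}V_{\mathfrak P}$. Then*
$$\dim(H\cap V_\Sigma)\le\frac{s^2}{s+r}.$$

**Proof:** We may assume $s>0$. Let $\varepsilon\in\mathbb Q[\Delta]$ be the idempotent belonging to the faithful characters of $\Delta$, and let $f$ be their number. As $\Delta$ is a cyclic $p$-group, these characters are conjugate to $\chi$ over $\mathbb Q_p$. So all of them are admissible.

Let $\Omega_\Sigma\subseteq\Omega$ be the set of embeddings which induce a prime of $\Sigma$. Consider $\beta=\log_p\langle\ ,\ \rangle$ on
$$X_1=\varepsilon\,\mathbb Q[\Omega_\Sigma],\qquad X_2=\varepsilon E.$$
These spaces have dimensions $fs$ and $fr$. The left kernel of $\beta$ over $\mathbb C_p$ is $\varepsilon\operatorname{Hom}(\mathfrak X,\mathbb C_p)$, where $\mathfrak X$ is the Galois group of the maximal abelian $p$-extension of $M$ unramified outside $\Sigma$. This $\Delta$-module is defined over $\mathbb Q_p$. Hence all faithful characters occur in it equally often, and its dimension is $f\cdot\dim(H\cap V_\Sigma)$. It therefore suffices to show that $\beta$ has rank at least $fsr/(s+r)$. We check the hypothesis of theorem 2.1.

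Let $\beta(X_1',X_2')=0$, and let $Y\subseteq\varepsilon X$ be the $G_{\mathbb Q}$-module generated by $X_1'$. Since $\log_p$ is injective on $\mathcal U$, we have $\langle X_1',X_2'\rangle=0$, and so $\langle Y,X_2'\rangle=0$. The real pairing between $\varepsilon X^c$ and $\varepsilon E$ is perfect, and therefore
$$\dim X_2'\le fr-\dim Y^c.$$
Every irreducible constituent of $Y\otimes\bar{\mathbb Q}$ is induced from a faithful character of $\Delta$. By (2),
$$\dim Y^c=\frac rN\dim Y.$$

We compare $Y$ with $X_1'$ by the usual trace proof of the uncertainty principle. Let $P_Y$ and $P_\Sigma$ be the orthogonal projections of $\mathbb R[\Omega]$ onto $Y\otimes\mathbb R$ and $\mathbb R[\Omega_\Sigma]$. The projection $P_Y$ commutes with the transitive group $G_{\mathbb Q}$, so all its diagonal entries are equal to $\dim Y/\#\Omega$. The operator $P_\Sigma P_YP_\Sigma$ is positive semi-definite and is the identity on $X_1'$. Thus
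$$\dim X_1'\le\operatorname{tr}(P_\Sigma P_YP_\Sigma)=\frac{\#\Omega_\Sigma}{\#\Omega}\dim Y=\frac sN\dim Y.$$
Together these relations give $\dim X_2'\le fr-\frac rs\dim X_1'$, as required. □

**Proposition 2.3** *Assume* (AI). *Let $W=\bigoplus W_{\mathfrak P}$ with subspaces $W_{\mathfrak P}\subseteq V_{\mathfrak P}$. Put $b=\dim W$ and $a=\dim(H\cap W)$. Then*
$$a\,(a+r-b)\le\frac14\sum_{W_{\mathfrak P}\ne V_{\mathfrak P}}n_{\mathfrak P}^2 .$$

**Proof:** For each embedding $\tau$ of $K$ choose an extension $\tilde\tau\in\Omega$, and put $x_\tau=\sum_{\delta\in\Delta}\chi(\delta)^{-1}\tilde\tau\delta$. These elements form a basis of $X^\chi$, and each of them lies in some $V_{\mathfrak P}$. Let $u_1,\dots,u_r$ be a basis of $E^\chi$. Extending $\log_p$ linearly, we see that $H$ is the kernel of the $r\times N$ matrix
$$B=\big(\log_p\langle x_\tau,u_j\rangle\big)_{j,\tau}.$$

The $\bar{\mathbb Q}$-linear map $X^\chi\otimes E^\chi\to\mathcal U\otimes\bar{\mathbb Q}$ given by the pairing is $G_{\mathbb Q}$-equivariant, with trivial action on $E^\chi$. As $X^\chi$ is irreducible, its kernel has the form $X^\chi\otimes E'$ for a subspace $E'\subseteq E^\chi$. But $\langle x_\tau,u\rangle=\#\Delta\cdot\tilde\tau(u)$ for $u\in E^\chi$, and $\tilde\tau$ is injective. Hence $E'=0$. The $rN$ elements $\langle x_\tau,u_j\rangle$ are therefore linearly independent over $\bar{\mathbb Q}$. By (AI), the entries of $B$ are algebraically independent.

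Choose a basis of each $W_{\mathfrak P}$ in reduced echelon form with respect to the $x_\tau$. It has at most $n_{\mathfrak P}^2/4$ coordinates different from $0$ and $1$, and none if $W_{\mathfrak P}=V_{\mathfrak P}$. Let $\Lambda$ be the field generated over $\bar{\mathbb Q}$ by all these coordinates. Choose $P\in GL_N(\Lambda)$ whose first $b$ columns span $W$.

The first $b$ columns of $BP$ form a matrix of rank $b-a$. The variety of $r\times b$ matrices of rank at most $b-a$ has codimension $a(a+r-b)$. So the entries of $BP$, and hence those of $B$, generate a field of transcendence degree at most $rN-a(a+r-b)$ over $\Lambda$. It follows that
$$a(a+r-b)\le\operatorname{trdeg}(\Lambda|\bar{\mathbb Q}),$$
which proves the proposition. □

# 3 Free Quotients

Let $k$ have degree $n$, and from now on let $r$ be the number of infinite places of $k$. Thus $n-r=r_2$. Let $L|k$ be primitive of rank $d\ge2$.

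We let $U$ run through the sufficiently small open normal subgroups of $F$, and all limits are taken as $U$ shrinks to $1$. Let $K$ be the fixed field of $U$ and put $m=[K:k]$. Then $K$ has $mr$ infinite places. For $\mathfrak p\in S$ let $g_{\mathfrak p}$ be the number of primes $\mathfrak P$ of $K$ above $\mathfrak p$, so that $n_{\mathfrak P}=n_{\mathfrak p}m/g_{\mathfrak p}$. We have
$$g_{\mathfrak p}\to\infty\ \text{ if }\mathfrak p\notin T,\qquad\quad g_{\mathfrak p}/m\to0\ \text{ if }F_{\mathfrak p}\ne1.$$

For each $U$ we choose $\chi$ as in proposition 1.4 and use the spaces $H$ and $V$ of §2. Then $M\subseteq L$. Put $U'=G(L|M)$ and
$$A=\operatorname{Hom}(U',\mathbb C_p)^\chi\subseteq H.$$
Let $A_{\mathfrak P}$ be the projection of $A$ to $V_{\mathfrak P}$.

**Lemma 3.1** *We have $\dim A=m(d-1)$. For $\mathfrak P|\mathfrak p$ we have $A_{\mathfrak P}=0$ if $F_{\mathfrak p}=1$, and in any case*
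$$\dim A_{\mathfrak P}\le e_{\mathfrak p}\,m/g_{\mathfrak p}+1 .$$

**Proof:** Since $\chi\ne1$, formula (1) gives $\dim A=\operatorname{rank}U-1=m(d-1)$.

Let $U_{\mathfrak P}\subseteq U$ be a decomposition group. The group $\Delta$ permutes the primes of $M$ above $\mathfrak P$ transitively. Hence the $\mathfrak P$-component of an element of $A$ is determined by its restriction to $U'\cap U_{\mathfrak P}$. This restriction lies in a fixed eigenspace of $U_{\mathfrak P}/(U'\cap U_{\mathfrak P})$. By (1), that eigenspace has dimension at most $\operatorname{rank}U_{\mathfrak P}$.

Finally, $U_{\mathfrak P}$ has index $m/g_{\mathfrak p}$ in a conjugate of $F_{\mathfrak p}$. So it is trivial if $F_{\mathfrak p}=1$, and has rank $e_{\mathfrak p}m/g_{\mathfrak p}+1$ otherwise. □

**Proposition 3.2** *Let $L|k$ be primitive of rank $d\ge2$ and let $0\le t\le1$. Assume that $t=1$ or that $T$ is empty. Then*
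$$d-1\le(1-t)\sum_{\mathfrak p\in S}e_{\mathfrak p}+\frac{t^2n^2}{tn+r}.$$

**Proof:** Let $\Sigma$ contain exactly $\lfloor tg_{\mathfrak p}\rfloor$ of the primes of $K$ above each $\mathfrak p\in S$. By assumption $\lfloor tg_{\mathfrak p}\rfloor/g_{\mathfrak p}\to t$. So the total local degree of $\Sigma$ is $s=m\,tn+o(m)$. Lemma 3.1 gives
$$\sum_{\mathfrak P\notin\Sigma}\dim A_{\mathfrak P}\le m(1-t)\sum_{\mathfrak p\in S}e_{\mathfrak p}+o(m).$$
By proposition 2.2,
$$m(d-1)-\sum_{\mathfrak P\notin\Sigma}\dim A_{\mathfrak P}\ \le\ \dim(A\cap V_\Sigma)\ \le\ \frac{s^2}{s+mr}.$$
Divide by $m$ and pass to the limit. □

**Theorem 3.3** *Let $k$ be totally imaginary and let $\mu_p\subseteq k_{\mathfrak p}$ for all $\mathfrak p\in S$. Let $L|k$ be any free extension of rank*
$$d>1+\big(\sqrt2-\tfrac12\big)r_2 .$$
*Then there is a unique prime $\mathfrak p\in S$ with $F_{\mathfrak p}=F$, and $d\le n_{\mathfrak p}/2+1$.*

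**Proof:** Here $n=2r_2$, $r=r_2$ and $d\ge2$.

Suppose that $L|k$ is not primitive. Then it descends to a primitive extension of a field $k_0$ of degree $n_0\le r_2$. This field has at least $n_0/2$ infinite places. Proposition 3.2 with $t=1$ gives $d-1\le\frac23n_0\le\frac23r_2$, contrary to the assumption. So $L|k$ is primitive.

Suppose that $T$ is empty. By lemma 1.1 we have $\sum e_{\mathfrak p}\le r_2$, and proposition 3.2 gives
$$d-1\le\Big(1-t+\frac{4t^2}{2t+1}\Big)r_2=\Big(t+\frac1{2t+1}\Big)r_2\qquad\text{for }0\le t\le1.$$
For $t=(\sqrt2-1)/2$ the right-hand side is $(\sqrt2-\frac12)r_2$. This is again a contradiction.

So there is a prime $\mathfrak p\in T$. By lemma 1.1,
$$(F:F_{\mathfrak p})(d-1)\le n_{\mathfrak p}/2\le r_2<2(d-1).$$
Hence $F_{\mathfrak p}=F$ and $d\le n_{\mathfrak p}/2+1$. Moreover $n_{\mathfrak p}>n/2$, and at most one prime satisfies this inequality. □

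**Corollary 3.4** *For $k$ as in theorem 3.3,*
$$\rho(k)\le1+\max\Big\{\tfrac12\max_{\mathfrak p\in S}n_{\mathfrak p},\ \big(\sqrt2-\tfrac12\big)r_2\Big\}.$$
*In particular $\rho(k)\le r_2+1$, and $\rho(k)\le r_2$ if $\#S\ge2$. If $\#S\ge2$ and $k|\mathbb Q$ is Galois, then $\rho(k)\le1+(\sqrt2-\frac12)r_2$.* □

For example, let $p=3$ and $k=\mathbb Q(\sqrt{-3},\sqrt D)$, where $D>1$ is square-free and $D\equiv1\bmod3$. There are two primes above $3$, and neither splits in $k|k^+$. This is the situation of the question in [12], and the local quotients suggest the rank $3$. In fact $\rho(k)=2$ for all such $D$. The upper bound is corollary 3.4, and the lower bound comes from the $3$-rational subfield $\mathbb Q(\sqrt{-3})$.

We now replace proposition 2.2 by proposition 2.3. No assumption on the signature of $k$ or on roots of unity is needed.

**Theorem 3.5** *Assume* (AI). *Let $k$ be any number field and let $L|k$ be primitive of rank $d\ge2$. Then*
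$$d\le r_2+1-\sum_{\mathfrak p\in S\setminus T}(n_{\mathfrak p}-e_{\mathfrak p}).$$

**Proof:** Put $W_{\mathfrak P}=V_{\mathfrak P}$ if $\mathfrak P$ lies above $T$, and $W_{\mathfrak P}=A_{\mathfrak P}$ otherwise. Then $A\subseteq H\cap W$. In the notation of proposition 2.3, lemma 3.1 gives
$$a\ge m(d-1),\qquad b\le m\sum_{\mathfrak p\in T}n_{\mathfrak p}+m\sum_{\mathfrak p\notin T}e_{\mathfrak p}+o(m).$$
That proposition, applied to the field $K$ with its $mr$ infinite places, shows that
$$a\,(a+mr-b)\le\frac{m^2}4\sum_{\mathfrak p\notin T}\frac{n_{\mathfrak p}^2}{g_{\mathfrak p}}=o(m^2).$$
Since $a\ge m$, we obtain $a+mr-b\le o(m)$. In the limit,
$$d-1+r\le\sum_{\mathfrak p\in T}n_{\mathfrak p}+\sum_{\mathfrak p\notin T}e_{\mathfrak p}=n-\sum_{\mathfrak p\notin T}(n_{\mathfrak p}-e_{\mathfrak p}).$$
As $n-r=r_2$, this is the assertion. □

**Corollary 3.6** *Assume* (AI). *Let $L|k$ be free of rank $d\ge2$, and let $L_0|k_0$ be a primitive extension to which it descends.*

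(i) *Suppose that all completions of $k_0$ above $p$ contain $\mu_p$. Then $T$ is not empty, i.e. an open subgroup of $F$ is a quotient of a single local Demuškin group, and $d\le1+\max n_{\mathfrak p}/2$. In particular, for $p=2$ and every number field $k$,*
$$\rho(k)\le1+\tfrac12\max_{\mathfrak p|2}\,[k_{\mathfrak p}:\mathbb Q_2].$$

(ii) *Theorem 3.3 holds with $\frac12$ in place of $\sqrt2-\frac12$.*

(iii) *If $d=r_2+1$ and $\mathfrak p\notin T$, then $\mu_p\not\subseteq k_{\mathfrak p}$, and the completion of $L$ at $\mathfrak p$ is the maximal $p$-extension of $k_{\mathfrak p}$.*

**Proof:** (i) If no prime of $k_0$ were finitely decomposed in $L_0$, then theorem 3.5 and lemma 1.1 would give
$$d-1\le r_2(k_0)-\tfrac12[k_0:\mathbb Q]\le0.$$
So $T$ is not empty, and lemma 1.1 bounds $d$.

(ii) Let $k$ be as in theorem 3.3 and let $d-1>r_2/2$. If $k_0\ne k$, then theorem 3.5 gives $d-1\le r_2(k_0)\le n/4=r_2/2$. Hence $k_0=k$, and $T$ is not empty by (i). The last paragraph of the proof of theorem 3.3 applies unchanged.

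(iii) From $r_2=d-1\le r_2(k_0)\le r_2/[k:k_0]$ we get $k_0=k$. Theorem 3.5 and lemma 1.1 now force $e_{\mathfrak p}=n_{\mathfrak p}$ and $\mu_p\not\subseteq k_{\mathfrak p}$. So $G(k_{\mathfrak p}(p)|k_{\mathfrak p})\to F_{\mathfrak p}$ is a surjection of free pro-$p$-groups of the same finite rank, hence an isomorphism. □

For instance, under (AI) we have $\rho(k)=2$ for $p=2$ and every finite extension $k$ of the $2$-rational field $\mathbb Q(i)$ in which $1+i$ splits completely. For $p$-rational fields with $r_2\geq 1$, part (iii) is an analogue of Kuz'min's theorem without roots of unity.

**Remark:** The constant in theorem 3.3 cannot be taken smaller than $\frac12$. Let $p=3$ and $k_0=\mathbb Q(\sqrt{-31})$. The prime $3$ is inert, and the class group has order $3$. It is generated by an ideal whose cube is generated by $\alpha=(1+\sqrt{-31})/2$.

From $\alpha^2\equiv\alpha+1\bmod9$ we get $\alpha^8\equiv3\alpha+4\not\equiv1\bmod 9$. So $\alpha$ is not a cube in the completion at $3$, which does not contain $\mu_3$. By Šafarevič's formulas for generators and relations ([9], chap. X, §7), the group $G_S$ of $k_0$ is free of rank $2$. Let $L_0|k_0$ be the corresponding extension.

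The prime $3$ splits in the Hilbert class field, so its decomposition group is a proper subgroup. It has rank at most $3$, while every proper open subgroup has rank at least $4$. So $3$ is infinitely decomposed in $L_0$.

Now let $k$ be any finite extension of $k_0(\mu_3)$ inside $L=L_0(\mu_3)$. Then $L|k$ is free of rank exactly $1+r_2(k)/2$, and all primes above $3$ are infinitely decomposed.

# 4 Maximal Rank

In this section we assume $\mu_{2p}\subseteq k$, and we do not use (AI). For a finite extension $K$ of $k$, let $E_S(K)$ be its group of $S$-units and let $Cl_S(K)$ be the $p$-primary part of its $S$-ideal class group. Recall from [9], chap. X, §7, that
$$\dim_{\mathbb F_p}H^2(G_S,\mathbb Z/p\mathbb Z)=\dim_{\mathbb F_p}Cl_S(k)/p+\#S-1.$$
So $k$ is $p$-rational if and only if $\#S=1$ and $Cl_S(k)=0$.

**Theorem 4.1** *Let $L|k$ be free of rank $r_2+1$. Then $S$ consists of one prime $\mathfrak p$, which does not decompose in $L$, and $L$ contains every $\mathbb Z_p$-extension of $k$. Moreover:*

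(i) *an $S$-unit of $k$ which is a $p$-th power in $k_{\mathfrak p}$ is a $p$-th power in $k$;*

(ii) *the map $Cl_S(k)\to Cl_S(K)$ is injective for every finite extension $K$ of $k$ in $L$.*

**Proof:** By theorem 3.3 there is a prime $\mathfrak p$ with $F_{\mathfrak p}=F$ and $n_{\mathfrak p}\ge2r_2$. So $S=\{\mathfrak p\}$, and $F$ is a free quotient of rank $n_{\mathfrak p}/2+1$ of the Demuškin group $G(k_{\mathfrak p}(p)|k_{\mathfrak p})$, whose invariant $q$ is greater than $2$. By [12] prop. 2.3, the action of this group on its dualizing module $\mu_{p^\infty}$ factors through any free quotient of that rank.

Hence the cyclotomic character $G_k\to1+2p\mathbb Z_p\cong\mathbb Z_p$ agrees on a decomposition group at $\mathfrak p$ with a character of $F$. The quotient of these two characters is unramified everywhere and has torsion-free image, so it is trivial. Thus $\mu_{p^\infty}\subseteq L$.

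As $F$ is free, the map $H^1(F,\mathbb Z_p(1))\to H^1(F,\mu_p)$ is surjective. Since $L|k$ is unramified outside $S$, inflation and Kummer theory map $H^1(F,\mathbb Z_p(1))$ into $E_S(k)\otimes\mathbb Z_p$. Therefore
$$H^1(F,\mu_p)=(k^\times\cap L^{\times p})/k^{\times p}\ \subseteq\ E_S(k)/p.$$
Both sides have dimension $r_2+1$. So
$$k^\times\cap L^{\times p}=E_S(k)\,k^{\times p}. \tag{3}$$
By Nakayama's lemma, $H^1(F,\mathbb Z_p(1))$ maps onto $E_S(k)\otimes\mathbb Z_p$.

Since $F_{\mathfrak p}=F$, the inflation maps from $H^1(F,\mu_p)$ and $H^1(F,\mathbb Z_p(1))$ to the cohomology of $k_{\mathfrak p}$ are injective. The first gives (i). The second gives Leopoldt's conjecture for $k$. So $G_S^{ab}$ has $\mathbb Z_p$-rank $r_2+1$, and $L$ contains all $\mathbb Z_p$-extensions of $k$.

For (ii), note that $L|K$ is free of rank $r_2(K)+1$, so (3) holds for $K$ too. Let $\mathfrak a$ be an $S$-ideal of $k$ with $\mathfrak a^p=(\alpha)$ which becomes principal in $K$. Then $\alpha\in E_S(K)K^{\times p}\subseteq L^{\times p}$. By (3) we get $\alpha\in E_S(k)k^{\times p}$, and $\mathfrak a$ is principal. □

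Greenberg's classical conjecture for a totally real field says that the $p$-parts of the class numbers are bounded in its cyclotomic $\mathbb Z_p$-extension.

**Corollary 4.2** *Let $\mu_{2p}\subseteq k$, and assume one of the following conditions:*

(a) *$k$ has more than one prime above $p$;*

(b) *some non-zero element of $Cl_S(k)$ becomes trivial in the compositum of the $\mathbb Z_p$-extensions of $k$;*

(c) *$p$ is odd, $k$ is a CM-field, and either $p\nmid h(k^+)$ or Greenberg's classical conjecture holds for $k^+$.*

*Then $\rho(k)=r_2+1$ if and only if $k$ is $p$-rational.*

**Proof:** If $k$ is $p$-rational, then $G_S$ is free of rank $r_2+1$. Conversely, let $L|k$ be free of rank $r_2+1$. Theorem 4.1 excludes (a) and (b), so (c) holds and $S=\{\mathfrak p\}$.

We first show that $Cl_S(k)^+=Cl_S(k^+)$ vanishes. This is clear if $p\nmid h(k^+)$. Otherwise we use Greenberg's capitulation argument. Let $k_j\subseteq L$ be the layers of the cyclotomic $\mathbb Z_p$-extension. By theorem 4.1(ii) for $L|k_j$, the maps $Cl_S(k_j^+)\to Cl_S(k_{j+1}^+)$ are injective. The orders of these groups are bounded, so the maps are bijective for large $j$.

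The norm maps in the other direction are surjective, because the prime above $p$ does not decompose. The composite of the two maps is multiplication by $p$. Hence $Cl_S(k_j^+)=0$ for large $j$, and by injectivity also for $j=0$.

Now let $R\subseteq k^\times/k^{\times p}$ consist of the classes of those $\alpha$ for which $k(\sqrt[p]\alpha)|k$ is unramified and split at $\mathfrak p$. By Kummer theory $R\cong\operatorname{Hom}(Cl_S(k),\mu_p)$. For $\alpha\in R$ we have $(\alpha)=\mathfrak a^p$ as $S$-ideals. The map $R\to Cl_S(k)$, $\alpha\mapsto[\mathfrak a]$, commutes with complex conjugation, and it is injective by theorem 4.1(i). So
$$\operatorname{Hom}(Cl_S(k)^-,\mu_p)\cong R^+\hookrightarrow Cl_S(k)^+=0.$$
Thus $Cl_S(k)=0$, and $k$ is $p$-rational. □

**Remark:** We cannot remove the conditions (a)–(c) altogether, even under (AI). The remaining case is a field with a single prime above $p$, not decomposed in $L$, and with a non-zero group $Cl_S(k)$ of which no element capitulates in $L$. Greenberg's generalized conjecture predicts that this does not happen. The arguments of §3 do not reach this case, since they need infinitely decomposed primes.
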